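# Global regularity under strong stratification for the 3D Boussinesq equations without thermal diffusion or vertical viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that sufficiently strong stable stratification makes the Boussinesq equations on $\mathbb R^3$ globally regular for arbitrarily large, smooth, localized data, even when the only dissipation is horizontal viscosity. No symmetry or preparation of the data is needed. The threshold is uniform as the vertical viscosity and the thermal diffusivity vanish. With horizontal viscosity alone, we also show that the rest state is asymptotically stable for localized data if an arbitrarily small loss of derivatives is allowed, but is Lyapunov unstable in $H^k$ for every integer $k\ge3$.

## 1. Introduction

Write $x=(x_h,x_3)\in\mathbb R^2\times\mathbb R$ and $U=(u,\theta)$. Perturbations of a linearly stratified fluid at rest, with buoyancy frequency $N$, satisfy
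$$
\begin{aligned}
\partial_tu+u\cdot\nabla u-\Delta_hu-\nu\partial_3^2u+\nabla\Pi&=N\theta e_3,\qquad \operatorname{div}u=0,\\
\partial_t\theta+u\cdot\nabla\theta-\operatorname{div}(\kappa\nabla\theta)&=-Nu_3 .
\end{aligned}\tag{1.1}
$$
Here $0\le\nu\le\Lambda$, and $\kappa$ is a constant symmetric matrix with $0\le\kappa\le\Lambda I$, for an arbitrary fixed $\Lambda$. By scaling we take the horizontal viscosity to be $1$ and assume $N\ge1$. The main case of interest is $\nu=0$, $\kappa=0$.

### Previous results

*Large data.* Scrobogna [1] proved global regularity for large $N$ with full viscosity and full thermal diffusion. Charve [2] extended this to more general and larger ill-prepared data, with convergence rates, again with full dissipation. For the inviscid system, Widmayer [3] and Takada [4] justified the limit $N\to\infty$ on finite time intervals. With full viscosity, $\kappa=0$ and no background stratification, global regularity is known for small data [5] and for axisymmetric data without swirl [6].

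*Small data.* On $\mathbb R^3$, stability and decay with horizontal viscosity and horizontal thermal diffusion are due to Ji–Yan–Wu [7] and Fujii–Li [8]. The preprint [9] treats horizontal viscosity with thermal diffusion in the $x_1$ direction only. With full viscosity and $\kappa=0$, stability is known in strips [10, 11]. The preprint [12] also proves stability for an anisotropic Boussinesq system on $\mathbb R^3$. I have not had access to its full text, and it may overlap with the small-data Theorem 2 below.

To my knowledge, global regularity for general large data under strong stratification was open for $\kappa=0$, even with full viscosity. It was also open for $\nu=0$. Theorem 1 settles both cases at once.

### Results

Fix an integer $s\ge12$. Put $\eta=1/100$, $\langle t\rangle=1+t$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Define
$$
\|f\|_Z=\operatorname*{ess\,sup}_{\xi_h}\|\langle\xi\rangle^6\hat f(\xi_h,\cdot)\|_{L^2(\mathbb R)},\qquad \|f\|_X=\|f\|_{H^s}+\|f\|_Z .
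$$
Let $X$ be the Banach space of real fields $(u,\theta)$ with $\operatorname{div}u=0$ and finite norm. It contains all such fields in $H^s\cap W^{7,1}$, and in particular all such Schwartz fields.

Let $P_0U=(u_h-\nabla_h\Delta_h^{-1}\operatorname{div}_hu_h,0,0)$ and $P_1=I-P_0$. Let $S(t)$ be the linearized flow of (1.1), and set $W(t)=S(t)P_1U_0$. Let $V(t,x_h,x_3)\in\mathbb R^2$, identified with $(V,0,0)$, solve
$$
\partial_tV+V\cdot\nabla_hV-\Delta_hV-\nu\partial_3^2V+\nabla_h\bar\Pi=0,\qquad \operatorname{div}_hV=0,\qquad V(0)=P_0U_0. \tag{1.2}
$$

**Theorem 1 (large data).** For every $M$ there is $N_0=N_0(M,s,\Lambda)$ with the following property. If $\|U_0\|_X\le M$ and $N\ge N_0$, then (1.1) has a unique global solution $U\in C([0,\infty);H^s)$. For every $\delta>0$,
$$
\begin{gathered}
\langle t\rangle^{1/2}\|U\|_{H^{15/4}}+\langle t\rangle\big(\|\nabla_hU\|_{H^{7/4}}+\|U\|_{W^{1,\infty}}\big)+\langle t\rangle^{1+\eta}\|\nabla_hU\|_\infty\le C_M,\\
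\|U\|_{H^s}\le C_{M,\delta}\langle t\rangle^\delta .
\end{gathered}\tag{1.3}
$$
For every $s'<s$,
$$
\sup_{t\ge0}\|U-V-W\|_{H^{s'}}+\|U-V\|_{L^2(\mathbb R_+;L^\infty)}\longrightarrow0\qquad(N\to\infty).\tag{1.4}
$$
The constants are independent of $N,\nu,\kappa$, and the convergence is uniform in $\nu$, $\kappa$ and $\|U_0\|_X\le M$.

**Theorem 2 (small data).** There is $\varepsilon_0(s,\Lambda)>0$ such that, if $\varepsilon=\|U_0\|_X\le\varepsilon_0$, the solution is global for every $N\ge1$. It satisfies (1.3) with constants $C\varepsilon$ and $C_\delta\varepsilon$. In particular, for each $s'<s$, $\|U(t)\|_{H^{s'}}$ is bounded by $C_{s'}\varepsilon$ and tends to zero.

The loss of derivatives cannot be removed.

**Theorem 3 (instability).** Let $\nu=0$ and $\kappa=0$, and fix $N\ge1$.

(a) For every integer $k\ge3$ and all $r,K>0$, there are Schwartz data with $\|U_0\|_{H^k}<r$ whose solution satisfies $\|U(t)\|_{H^k}>K$ at some time.

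(b) There are arbitrarily small data in $X$ whose global solutions satisfy $\sup_{t\ge0}\|U(t)\|_{H^s}=\infty$.

Theorems 1 and 3 are the main new results. Our data are smoother and more localized than those of [1, 2], and the exponent $12$ is not claimed to be optimal.

### Method

The key idea is that of [1]. The kernel of the stratification operator evolves by the layered system (1.2), which is globally regular because it has no vortex stretching. The complementary part disperses. The analogous strategy for rotating fluids is due to Chemin, Desjardins, Gallagher and Grenier [13].

In [1] the remainder is controlled by the dissipation of all components. Here $\theta$ need not be smoothed at all, and $\|\nabla u\|_\infty$ need not be integrable in time. We instead bootstrap the decay of $\|u\cdot\nabla U\|_Z$. Dispersion improves the bootstrap bound on a long finite interval. Afterwards it improves by itself, because an energy with rescaled vertical derivatives grows only like $t^\delta$, however large the data are. Pairing low-order decay with high-order energy bounds is a standard device; see for example [14].

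### Standard facts and conventions

For an integer $k\ge3$, data in $H^k$ give a unique maximal solution $U\in C([0,T_*);H^k)$, with $\nabla_hu\in L^2_{\rm loc}([0,T_*);H^k)$. If $T_*<\infty$, then $\int_0^{T_*}\|\nabla U\|_\infty\,dt=\infty$. This follows from the classical energy method [15, Ch. 3], since the dissipation has a good sign and the terms containing $N$ cancel. The same holds for (1.2). Top-order energy estimates are justified by the usual mollification.

We use the Moser inequalities $\|f\otimes f\|_{H^k}\lesssim\|f\|_\infty\|f\|_{H^k}$ and
$$
\|\partial^\gamma(fg)-f\partial^\gamma g\|_2\lesssim\|\nabla f\|_\infty\|\nabla^{j-1}g\|_2+\|g\|_\infty\|\nabla^jf\|_2,\qquad|\gamma|=j\ge1.\tag{1.5}
$$
In Sections 2–5, constants may depend on $s$ and $\Lambda$, but never on $N,\nu,\kappa$.

## 2. The linear flow

Put $a=|\xi_h|$. For $a>0$, the vectors
$$E_0=(-\xi_2,\xi_1,0)/a,\qquad E_1=(-\xi_3\xi_h/a,\;a)/|\xi|$$
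form an orthonormal basis of $\xi^\perp$. Write $\hat u=\sigma_0E_0+\sigma_1E_1$. Then $P_0$ selects $\sigma_0$ and $P_1$ selects $(\sigma_1,\hat\theta)$. The linearized equations are
$$
\partial_t\sigma_0=-\alpha\sigma_0,\qquad
\partial_t\binom{\sigma_1}{\hat\theta}=-A\binom{\sigma_1}{\hat\theta},\qquad
A=\begin{pmatrix}\alpha&-\omega\\ \omega&\beta\end{pmatrix},\tag{2.1}
$$
where $\alpha=a^2+\nu\xi_3^2$, $\beta=\xi\cdot\kappa\xi$ and $\omega=Na/|\xi|$.

We include the Leray projection of the velocity in $S(t)$. Its symbol satisfies $|\hat S(t,\xi)|\le1$, and (1.1) reads
$$
U(t)=S(t)U_0-\int_0^tS(t-\tau)F(\tau)\,d\tau,\qquad F=u\cdot\nabla U.\tag{2.2}
$$

**Lemma 2.1.** For all $t\ge0$,
$$
\langle t\rangle^{1/2}\|Sf\|_{H^{15/4}}+\langle t\rangle\big(\|\nabla_hSf\|_{H^{7/4}}+\|Sf\|_{W^{1,\infty}}\big)+\langle t\rangle^{1+\eta}\|\nabla_hSf\|_\infty\lesssim\|f\|_Z .
$$

*Proof.* Let $r_1\le r_2$ be the real parts of the eigenvalues of $A$. If the eigenvalues are not real, then $r_1=(\alpha+\beta)/2\ge a^2/2$. If they are real, then $r_1\ge\det A/\operatorname{tr}A\gtrsim a^2/|\xi|^4$.

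Put $A$ in triangular form by a unitary change of basis, and call the off-diagonal entry $q$. The Hermitian part of $A$ is positive semidefinite, so $|q|\le2\sqrt{r_1r_2}\le2r_2$. The off-diagonal entry of $e^{-tA}$ is therefore at most
$$
|q|\int_0^te^{-r_1(t-\tau)-r_2\tau}d\tau\le|q|e^{-r_1t/2}\int_0^te^{-r_2\tau/2}d\tau\le4e^{-r_1t/2}.
$$
Thus $|\hat S|\le5\exp(-cta^2\langle\xi\rangle^{-4})$. Since $a^2\langle\xi\rangle^{-4}\le1$, for every $p\ge0$ we get
$$
|\hat S(t,\xi)|\le C_p\langle\xi\rangle^{4p}(1+\langle t\rangle a^2)^{-p}.
$$

For $(k,b)=(15/4,0)$ or $(7/4,1)$, take $4p=6-k$, which exceeds $2b+2$. Then
$$
\|a^b\langle\xi\rangle^k\hat S\hat f\|_2^2\lesssim\|f\|_Z^2\int_{\mathbb R^2} a^{2b}(1+\langle t\rangle a^2)^{-2p}d\xi_h\lesssim\langle t\rangle^{-1-b}\|f\|_Z^2 .
$$

For $b=0$ or $b=2\eta$, take $4p=35/8+b$, so that $2p>2+b$. The weight $\langle\xi\rangle^{1-b+4p-6}=\langle\xi\rangle^{-5/8}$ is bounded in $L^2_{\xi_3}$ uniformly in $\xi_h$. By Cauchy–Schwarz in $\xi_3$,
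$$
\int a^b\langle\xi\rangle^{1-b}|\hat S\hat f|\,d\xi\lesssim\|f\|_Z\int_{\mathbb R^2} a^b(1+\langle t\rangle a^2)^{-p}d\xi_h\lesssim\langle t\rangle^{-1-b/2}\|f\|_Z .
$$
Since $a\le a^b\langle\xi\rangle^{1-b}$, this gives both $L^\infty$ bounds. ∎

## 3. A decay estimate that improves itself

Define
$$
\mathcal B(U)=\|U\|_{H^2}\|\nabla_hU\|_{H^6}+\|U\|_{H^2}^{1/2}\|\nabla_hU\|_{H^1}^{1/2}\|U\|_{H^7},
$$
$$
[U]_t=\langle t\rangle^{1/2}\|U\|_{H^{15/4}}+\langle t\rangle\|\nabla_hU\|_{H^{7/4}}+\langle t\rangle^{-\eta}\|U\|_{H^{12}} .
$$

**Lemma 3.1.** If $\operatorname{div}u=0$, then
$$
\|u\cdot\nabla U\|_Z\le C_1\mathcal B(U),\qquad \mathcal B(U)\lesssim\langle t\rangle^{-1-2\eta}[U]_t^2 .
$$

*Proof.* Let $\|f\|_*=\|\hat f\|_{L^2_{\xi_h}L^1_{\xi_3}}$, so that $\|f\|_*\lesssim\|f\|_{H^1}$. Use $\langle\xi\rangle^6\lesssim\langle\xi-\xi'\rangle^6+|\xi'|^6$, Young's inequality in the vertical frequency, and Cauchy–Schwarz in the horizontal frequency. This gives
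$$
\|fg\|_Z\lesssim\|f\|_*\|g\|_{H^6}+\|f\|_{\dot H^6}\|g\|_* .\tag{3.1}
$$
Hence
$$\|u_h\cdot\nabla_hU\|_Z\lesssim\|U\|_{H^1}\|\nabla_hU\|_{H^6}+\|U\|_{H^6}\|\nabla_hU\|_{H^1}\lesssim\mathcal B(U).$$

For the vertical term we use the better decay of $u_3$, as in [8]. Incompressibility gives $|\hat u_3|\le a|\xi|^{-1}|\hat u|$, and $\int a^2|\xi|^{-2}d\xi_3=\pi a$. Therefore
$$
\|u_3\|_*\lesssim\|u\|_2^{1/2}\|\nabla_hu\|_2^{1/2},\qquad\|u_3\|_{\dot H^6}\le\|\nabla_hu\|_{H^5}.
$$
Now (3.1) gives $\|u_3\partial_3U\|_Z\lesssim\mathcal B(U)$.

For the second claim, interpolation yields
$$
\|U\|_{H^7}\lesssim\langle t\rangle^{-10/33+\eta}[U]_t,\qquad\|\nabla_hU\|_{H^6}\lesssim\langle t\rangle^{-20/37+\eta}[U]_t .
$$
Both $\frac12+\frac{20}{37}$ and $\frac34+\frac{10}{33}$ exceed $1+3\eta$. ∎

**Lemma 3.2.** For $0<\mu\le1$, let $D_\mu=(\nabla_h,\mu\partial_3)$ and $\mathcal E=\sum_{|\gamma|\le s}\|D_\mu^\gamma U\|_2^2$. Put $g=\|\nabla U\|_\infty$ and $h=\|\nabla_hU\|_\infty$. Solutions of (1.1) satisfy
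$$
\mathcal E'\le C(\mu g+\mu^{-1}h+\mu^{-2}g^2)\,\mathcal E,
$$
with $C$ independent of $\mu$.

*Proof.* Let $\mathcal D=\sum_{|\gamma|\le s}\|\nabla_hD_\mu^\gamma u\|_2^2$ and $\tilde u=(u_h,u_3/\mu)$. Then $u\cdot\nabla=\tilde u\cdot D_\mu$, and
$$D_\mu\tilde u_3=(\mu^{-1}\nabla_hu_3,\,-\operatorname{div}_hu_h).$$
Consequently, for $1\le j\le s$,
$$
\|D_\mu\tilde u\|_\infty+\|D_\mu U\|_\infty\lesssim\mu g+\mu^{-1}h,\qquad\|D_\mu U\|_\infty\le g,\qquad
\|D_\mu^j\tilde u\|_2\lesssim\mathcal E^{1/2}+\mu^{-1}\mathcal D^{1/2}.
$$
Rescaling $x_3$ shows that (1.5) holds for $D_\mu$ with the same constant.

Apply $D_\mu^\gamma$ to (1.1) and pair with $D_\mu^\gamma U$. The pressure and transport terms vanish, and the terms containing $N$ cancel. Estimating the commutators gives
$$
\mathcal E'+2\mathcal D\le C(\mu g+\mu^{-1}h)\mathcal E+C\mu^{-1}g\,\mathcal D^{1/2}\mathcal E^{1/2}.
$$
Young's inequality finishes the proof. ∎

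Our bootstrap quantity is
$$\Phi(t)=\sup_{\tau\le t}\langle\tau\rangle^{1+\eta}\|F(\tau)\|_Z .$$
It is finite and continuous on $[0,T_*)$, by (3.1).

**Proposition 3.3.** Let $Q>0$ be arbitrary. Suppose that $\|U_0\|_X\le Q$ and $\Phi(t_1)\le Q$. Then on $[0,t_1]$ the first line of (1.3) holds with constant $CQ$, and
$$
\|U(t)\|_{H^s}\le C(Q,\delta)\,Q\,\langle t\rangle^\delta\qquad(\delta>0),\tag{3.2}
$$
$$
\|F(t)\|_Z\le C_2(Q)\,Q^2\langle t\rangle^{-1-2\eta}.\tag{3.3}
$$
The constants are nondecreasing in $Q$.

*Proof.* For $0\le\gamma\le1+\eta$ we have $\int_0^t\langle t-\tau\rangle^{-\gamma}\langle\tau\rangle^{-1-\eta}d\tau\lesssim\langle t\rangle^{-\gamma}$. The first claim thus follows from (2.2) and Lemma 2.1.

In particular, $g\le CQ\langle t\rangle^{-1}$ and $h\le CQ\langle t\rangle^{-1-\eta}$. In Lemma 3.2 take $\mu=\min\{1,c\delta/Q\}$, with $c$ so small that $C\mu g\le2\delta/\langle t\rangle$. The other two coefficients are integrable in time. Since $\mu^{2s}\|U\|_{H^s}^2\lesssim\mathcal E\lesssim\|U\|_{H^s}^2$, Gronwall's inequality gives (3.2).

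Finally, take $\delta=\eta$ and apply Lemma 3.1 to get (3.3). ∎

**Proof of Theorem 2.** We may assume $\varepsilon>0$. Take $Q=\varepsilon\le1$. For small $\varepsilon_0$ we have $\Phi(0)\le C\varepsilon^2<\varepsilon$. Moreover, $\Phi(t_1)\le\varepsilon$ implies $\Phi(t_1)\le C_2(1)\varepsilon^2\le\varepsilon/2$. By continuity, Proposition 3.3 applies on all of $[0,T_*)$, and so $T_*=\infty$. The claims in $H^{s'}$ follow by interpolation, with $\delta$ small. ∎

## 4. The layered system

The estimates for (1.2) in [1] use vertical viscosity, whereas we need bounds that are uniform down to $\nu=0$. We combine the Fourier splitting method of Schonbek and Wiegner [16] with a maximum principle in $x_3$, in the spirit of Chemin–Zhang [17].

**Proposition 4.1.** If $\|U_0\|_X\le M$, then $V$ is global and
$$
\|V\|_{H^s}+\langle t\rangle^{5/8}\|V\|_\infty+\langle t\rangle^{1/2}\|V\|_{H^4}+\langle t\rangle\|\nabla_hV\|_{H^4}\le C_M .
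$$

*Proof.* In this proof, constants implied by $\lesssim$ may depend on $M$. We first work on the maximal interval of existence.

*Step 1: decay in each layer.* Let $\zeta=\partial_1V_2-\partial_2V_1$. It solves $\partial_t\zeta+V\cdot\nabla_h\zeta=\Delta_h\zeta+\nu\partial_3^2\zeta$, so $\|\zeta\|_\infty\le CM$. Put
$$
m(t,x_3)=\|V\|_{L^2_h}^2,\qquad d(t,x_3)=\|\nabla_hV\|_{L^2_h}^2=\|\zeta\|_{L^2_h}^2,\qquad\bar m(t)=\sup_{x_3}m .
$$
With $\mathcal H=\partial_t-\nu\partial_3^2$, integration in $x_h$ gives
$$\mathcal Hm+2d\le0,\qquad\mathcal Hd\le0 .$$
Apply the maximum principle to $d$, and then to $m+2(t-t_0)d$ starting from time $t_0$. Choosing $t_0$ to be half the final time, we obtain
$$
\sup_{x_3}d(t,x_3)\le\min\{CM^2,\ \bar m(t/2)/t\}.\tag{4.1}
$$

Let $\tilde V$ be the horizontal Fourier transform of $V$, and let $I(t)=\int_0^t\bar m$. The $Z$ bound gives $|\tilde V(0)|\le CM$. The transform of the projected nonlinearity is bounded by $Ca\bar m$, and the vertical heat flow contracts $L^\infty$. Duhamel's formula therefore gives $|\tilde V(t)|\le CM+CaI(t)$. By Plancherel, for every $\rho>0$,
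$$
d\ge\rho^2m-C\rho^4M^2-C\rho^6I^2 .
$$
Choose $2\rho^2=\lambda/\langle t\rangle$ with $\lambda>0$, and apply the maximum principle to $\langle t\rangle^\lambda m$:
$$
\langle t\rangle^\lambda\bar m(t)\le CM^2+C\int_0^t\Big(\lambda^2M^2\langle\tau\rangle^{\lambda-2}+\lambda^3\langle\tau\rangle^{\lambda-3}I(\tau)^2\Big)d\tau .\tag{4.2}
$$

First let $\lambda\le1/2$ and $y(t)=\sup_{\tau\le t}\langle\tau\rangle^\lambda\bar m(\tau)$. Then $I(t)\le2y(t)\langle t\rangle^{1-\lambda}$, so (4.2) gives
$$y\le C_0M^2+C_0\lambda^2y^2,\qquad y(0)\le C_0M^2,$$
with $C_0$ independent of $\lambda$. Take $\lambda=2^{-j}$ so small that $4C_0^2\lambda^2M^2<1$. By continuity, $y\le2C_0M^2$.

Next, if $\bar m\lesssim\langle t\rangle^{-\gamma}$ with $0<\gamma\le1/2$, then (4.2) with $\lambda=2$ gives $\bar m\lesssim\langle t\rangle^{-2\gamma}$. After $j$ such steps, $\bar m\lesssim\langle t\rangle^{-1}$. By (4.1), $d\lesssim\langle t\rangle^{-2}$.

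The two-dimensional Gagliardo–Nirenberg and Calderón–Zygmund inequalities now yield
$$
\|V\|_\infty\lesssim\sup_{x_3}\|V\|_{L^2_h}^{1/4}\|\zeta\|_{L^3_h}^{3/4}\lesssim\sup_{x_3}m^{1/8}d^{1/4}\|\zeta\|_\infty^{1/4}\lesssim\langle t\rangle^{-5/8}.
$$

*Step 2: global existence.* Write the nonlinearity as $\operatorname{div}_h(V\otimes V)$. For integers $0\le k\le s$,
$$
\frac d{dt}\|V\|_{H^k}^2+\|\nabla_hV\|_{H^k}^2\le C\|V\|_\infty^2\|V\|_{H^k}^2 .\tag{4.3}
$$
Since $\|V\|_\infty^2$ is integrable in time, $V$ is global and bounded in $H^s$.

*Step 3: decay in $H^4$.* Since $V(0)\in H^4\cap Z$, Duhamel's formula gives
$$
\|V(t)\|_{H^4}\lesssim\langle t\rangle^{-1/2}+\int_0^t(t-\tau)^{-1/2}\langle\tau\rangle^{-5/8}\|V(\tau)\|_{H^4}\,d\tau .
$$
This improves a decay exponent $\gamma<3/8$ to $\gamma+1/8$, and an exponent $\gamma>3/8$ to $1/2$. Using it successively with $\gamma=0,\frac18,\frac14,\frac5{16},\frac7{16}$ gives $\|V\|_{H^4}\lesssim\langle t\rangle^{-1/2}$.

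*Step 4: the horizontal gradient.* Let $Y=\|\nabla_hV\|_{H^4}^2$. Pairing (1.2) with $-\Delta_hV$ in $H^4$ gives
$$Y'\le C\|V\cdot\nabla_hV\|_{H^4}^2\le C\|V\|_{H^4}^2Y\lesssim\langle t\rangle^{-1}Y.$$
Thus $Y(t)\lesssim Y(\tau)$ for $t/2\le\tau\le t$. By (4.3) and Step 3, $\int_{t/2}^tY\lesssim\langle t\rangle^{-1}$. As $Y$ is also bounded, $Y\lesssim\langle t\rangle^{-2}$. ∎

## 5. Dispersion and the proof of Theorem 1

Let $\Omega_R=\{a\ge1/R,\ |\xi|\le R\}$. In this section, $o(1)$ refers to $N\to\infty$ and is uniform in $\nu$ and $\kappa$. The next lemma is a version of the Strichartz estimates in [1, 4].

**Lemma 5.1.** For fixed $T$, $\ \|S(t)P_1f\|_{L^2(0,T;L^\infty)}\le o(1)\|f\|_{H^2}$.

*Proof.* Frequencies outside $\Omega_R$ contribute at most $CT^{1/2}\|\langle\xi\rangle^{-2}\|_{L^2(\Omega_R^c)}\|f\|_{H^2}$. The coefficient tends to zero as $R\to\infty$. We may therefore fix $R$ and assume that $\hat f$ is supported in $\Omega_R$.

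On $\Omega_R$ we have $\omega\ge N/R^2$, while $\lambda=(\alpha+\beta)/2$ is bounded. From $(A-\lambda I)^2=-\big(\omega^2-(\alpha-\beta)^2/4\big)I$ we get, for $t\le T$,
$$
e^{-tA}=e^{-\lambda t}\begin{pmatrix}\cos\omega t&\sin\omega t\\-\sin\omega t&\cos\omega t\end{pmatrix}+O_{R,T}(N^{-1}).
$$
The error contributes $O_{R,T}(N^{-1})\|f\|_2$ in $L^\infty$.

Choose a real $\chi\in C_c^\infty(\{a>0\})$ equal to $1$ on $\Omega_R$, and let $G(t)$ have symbol $\chi e^{\pm i\omega t}$. We have $\omega=N(1+z^2)^{-1/2}$ with $z=\xi_3/a$. The second and third derivatives of $(1+z^2)^{-1/2}$ are
$$(2z^2-1)(1+z^2)^{-5/2}\qquad\text{and}\qquad3z(3-2z^2)(1+z^2)^{-7/2},$$
and they have no common zero. Use a finite partition of unity and van der Corput's lemma [18, Ch. VIII] in $\xi_3$. This bounds the kernel of $G(t)G(\tau)^*$ by $C_R(N|t-\tau|)^{-1/3}$. The $TT^*$ argument and Young's inequality in time give
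$$
\|G(t)f\|_{L^2(0,T;L^\infty)}\le C_{R,T}N^{-1/6}\|f\|_2 .
$$
To include the multiplier $e^{-\lambda t}$, write it as $1-\int_0^t\lambda e^{-\lambda\tau}d\tau$ and apply Minkowski's inequality. ∎

**Lemma 5.2.** Fix $M,K,T$. Consider solutions of (1.1) on $[0,T']$, where $T'\le T$, with $\|U_0\|_X\le M$ and $\sup_t\|U\|_{H^{12}}\le K$. Uniformly over all such solutions,
$$
\sup_{t\le T'}\|U-V-W\|_2=o(1).
$$

*Proof.* Since $F$ is bounded in $H^{11}$, (2.2), Lemma 5.1 and Minkowski's inequality give $\|P_1U\|_{L^2_tL^\infty}=o(1)$. Interpolation with the bound on $\|\nabla^2P_1U\|_\infty$ gives the same in $L^2_tW^{1,\infty}$.

Put $v=P_0U$ and $F_0=v\cdot\nabla_hv$. Then
$$
F-F_0=(u-v)\cdot\nabla U+v\cdot\nabla_hP_1U=o(1)\quad\text{in }L^1_tL^2 .\tag{5.1}
$$
The field $v$ solves
$$\partial_tv-\Delta_hv-\nu\partial_3^2v=-P_0F.\tag{5.2}$$
This is (1.2) with the force $-P_0(F-F_0)$. The energy estimate for the difference reads
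$$\frac d{dt}\|v-V\|_2\le\|\nabla_hV\|_\infty\|v-V\|_2+\|F-F_0\|_2 ,$$
so $\sup_t\|v-V\|_2=o(1)$.

By (2.2) and (5.1), it remains to show that $\int_0^tS(t-\tau)P_1F_0\,d\tau=o(1)$ in $L^\infty_tL^2$. The field $F_0$ is bounded in $H^1\cap Z$ by (3.1), so frequencies outside $\Omega_R$ contribute $O(1/R)$. Equation (5.2) does not contain $N$, so $\partial_tF_0$ is bounded in $L^2$. On $\Omega_R$ we have
$$e^{-(t-\tau)A}=A^{-1}\partial_\tau e^{-(t-\tau)A},\qquad|A^{-1}|\le C_R/N .$$
Integration by parts in $\tau$ bounds this part by $C_{R,K,T}/N$. Let $N\to\infty$ and then $R\to\infty$. ∎

**Proof of Theorem 1.** We choose $Q$, then $T$, then $N_0$.

Let $U^{\rm app}=V+W$. By Proposition 4.1, Lemma 2.1 and $|\hat S|\le1$, we have $[U^{\rm app}(t)]_t\le C_M$ for all $t$ and $N$. By Lemma 3.1, there is $Q=Q(M)\ge M$ such that
$$
C_1\langle t\rangle^{1+\eta}\mathcal B(U^{\rm app}(t))\le Q/4\qquad(t\ge0).\tag{5.3}
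$$
Since $U^{\rm app}(0)=U_0$, this gives $\Phi(0)\le Q/4$. Next choose $T=T(M)$ so that
$$C_2(Q)Q^2\langle T\rangle^{-\eta}\le Q/2 .$$

Suppose that $t_1<T_*$ and $\Phi(t_1)\le Q$. We claim that, for $N\ge N_0(M)$,
$$\langle t\rangle^{1+\eta}\|F(t)\|_Z\le Q/2\qquad(0\le t\le t_1).\tag{5.4}$$

For $t\ge T$, this follows from (3.3) and the choice of $T$.

On $[0,\min(T,t_1)]$, (3.2) bounds $\|U\|_{H^{12}}$ by a constant $K$ depending only on $M$. Lemma 5.2 and interpolation give $\|U-U^{\rm app}\|_{H^7}=o(1)$, uniformly on this interval. The functional $\mathcal B$ is uniformly continuous on bounded subsets of $H^7$. Hence there is $N_0(M)$, independent of $t_1$, such that on this interval
$$C_1\langle T\rangle^{1+\eta}\,|\mathcal B(U)-\mathcal B(U^{\rm app})|\le Q/4\qquad(N\ge N_0).$$
Together with (5.3) and Lemma 3.1, this proves (5.4).

By continuity, $\Phi\le Q$ on $[0,T_*)$. Proposition 3.3 gives (1.3), and hence $T_*=\infty$.

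On each bounded time interval, (1.4) follows from Lemmas 5.1 and 5.2 by interpolation. For large times, (1.3), Proposition 4.1 and Lemma 2.1 give
$$
\|U-U^{\rm app}\|_2\le C_M\langle t\rangle^{-1/2},\qquad\|U-U^{\rm app}\|_{H^s}\le C_{M,\delta}\langle t\rangle^{\delta},\qquad\|U-V\|_\infty\le C_M\langle t\rangle^{-5/8}.
$$
Choose $\delta$ small in terms of $s-s'$. The contribution of $t\ge T_1$ to (1.4) then tends to zero as $T_1\to\infty$, uniformly in $N\ge N_0$. ∎

## 6. Proof of Theorem 3

Now $\nu=0$, $\kappa=0$, and $N$ is fixed. We first show that the flow map has unbounded gradient. We then detect this with rapidly oscillating temperature perturbations. The second step adapts an idea of Koch [19] for the Euler equations.

By uniqueness, odd data, $U_0(-x)=-U_0(x)$, give odd solutions. Let $X_{\rm odd}$ be the closed subspace of odd fields in $X$. For such solutions the flow $\Xi(t,\cdot)$ of $u$ fixes the origin. The matrix $J(t)=\nabla\Xi(t,0)$ satisfies $J'=\nabla u(t,0)J$ and $\det J=1$.

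Let $\psi=e^{-|x|^2/2}$ and $\varphi=(\partial_3\psi,0,-\partial_1\psi,0)$. Define
$$\mathcal O_\varepsilon=\{U_0\in X_{\rm odd}:\|U_0-\varepsilon\varphi\|_X<\varepsilon^2\}.$$

**Lemma 6.1.** If $\varepsilon>0$ is small enough, then $J$ is unbounded for every $U_0\in\mathcal O_\varepsilon$.

*Proof.* Theorem 2 applies. By (2.2), (3.3) and Lemma 2.1,
$$\|U(t)-\varepsilon S(t)\varphi\|_{W^{1,\infty}}\le C\varepsilon^2\langle t\rangle^{-1}.$$
Let $b(t)=\partial_3u_1(t,0)$. The contribution of $\varepsilon S(t)P_0\varphi$ to $b$ is
$$
-c\,\varepsilon\int\frac{\xi_2^2\xi_3^2}{a^2}e^{-ta^2-|\xi|^2/2}d\xi=-\frac{c_0\varepsilon}{1+2t},\qquad c_0>0.
$$
For $S(t)P_1\varphi$, (2.1) gives $\partial_t\hat\theta=-\omega\sigma_1$ with $\hat\theta(0)=0$. Hence $|\int_0^t\sigma_1\,d\tau|\le|\hat\varphi|/\omega$. The contribution of this part to $\int_0^tb$ is therefore at most $C\varepsilon\int|\xi|^2a^{-1}|\hat\varphi|\,d\xi\le C\varepsilon$. For small $\varepsilon$ we conclude that
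$$
\int_0^tb\,d\tau\le-\tfrac12c_0\varepsilon\log(1+2t)+C\varepsilon^2\log(1+t)+C\varepsilon\longrightarrow-\infty .\tag{6.1}
$$

By Theorem 2 and incompressibility, $b=O(\langle t\rangle^{-1})$, and all entries of $\nabla u$ other than $\partial_3u_1,\partial_3u_2$ are $O(\langle t\rangle^{-1-\eta})$.

Suppose that $J$ is bounded, and call its rows $J_1,J_2,J_3$. Then $J_3'=O(\langle t\rangle^{-1-\eta})$, so $J_3=j+O(\langle t\rangle^{-\eta})$ for some vector $j$. Since $J$ is bounded and $\det J=1$, we have $j\ne0$. It follows that $J_1'=b\,j+O(\langle t\rangle^{-1-\eta})$. By (6.1), $J_1$ is unbounded, a contradiction. ∎

**Lemma 6.2.** Let $k\ge3$ be an integer and $r,K>0$. Let $U$ be an odd solution given by Theorem 2, with $\sup_t\|U\|_{H^k}\le K$. Suppose that for every unit vector $\ell$, every even $\chi\in C_c^\infty$ with $\|\chi\|_2=1$, and all sufficiently large $n$, the data
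$$
U_0+\big(0,\ r\,n^{-k}\chi(x)\sin(n\ell\cdot x)\big)\tag{6.2}
$$
give a global solution $U^n$ with $\sup_t\|U^n\|_{H^k}\le K$. Then $J$ is bounded.

*Proof.* Fix $\ell$, $\chi$ and a bounded time interval. Define $f_n$ by
$$f_n(t,\Xi(t,y))=r\chi(y)\sin(n\ell\cdot y).$$
Then $\partial_tf_n+u\cdot\nabla f_n=0$, $\|f_n\|_2\le r$, and $\|f_n\|_{H^2}=O(n^2)$. For each $t$, the functions $f_n(t)$ have a common compact support and tend weakly to zero in $L^2$. Hence $\|f_n(t)\|_{H^{-1}}\to0$.

Let $(w,\vartheta)=n^k(U^n-U)-(0,f_n)$. It vanishes at $t=0$, and it satisfies $\operatorname{div}w=0$ and
$$
\begin{aligned}
\partial_tw+u\cdot\nabla w+w\cdot\nabla u^n-\Delta_hw+\nabla\Pi'&=N(\vartheta+f_n)e_3,\\
\partial_t\vartheta+u\cdot\nabla\vartheta+w\cdot\nabla\theta^n&=-Nw_3 .
\end{aligned}
$$
Therefore
$$
\frac12\frac d{dt}\|(w,\vartheta)\|_2^2+\|\nabla_hw\|_2^2\le CK\|(w,\vartheta)\|_2^2+N\|f_n\|_{H^{-1}}\|w_3\|_{H^1}.
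$$
Incompressibility gives $\|w_3\|_{H^1}\lesssim\|w\|_2+\|\nabla_hw\|_2$. By Young's inequality, Gronwall's inequality and dominated convergence, $\|\vartheta(t)\|_2\to0$ as $n\to\infty$.

Fix $t$, and put $g_n=n^k(\theta^n-\theta)=f_n+\vartheta$. Then $\|g_n\|_2\le r+o(1)$ and $\|g_n\|_{H^k}\le2Kn^k$. By interpolation,
$$
\|\nabla g_n\|_2\le n\,(r+o(1))^{1-1/k}(2K)^{1/k},\qquad\|g_n\|_{H^2}=O(n^2).
$$
Thus $\|\vartheta\|_{H^2}=O(n^2)$, and $\|\nabla\vartheta\|_2\le\|\vartheta\|_2^{1/2}\|\vartheta\|_{H^2}^{1/2}=o(n)$. A change of variables and the Riemann–Lebesgue lemma now give
$$
\frac{r^2}2\int\chi(y)^2\,\big|(\nabla\Xi(t,y))^{-\mathsf T}\ell\big|^2dy=\lim_{n\to\infty}n^{-2}\|\nabla f_n\|_2^2\le r^2(2K/r)^{2/k}.
$$
Let the support of $\chi$ shrink to the origin. Since $\ell$ and $t$ are arbitrary, $|J(t)^{-1}|\le\sqrt2\,(2K/r)^{1/k}$ for all $t$. As $\det J=1$, $J$ is bounded as well. ∎

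As $n\to\infty$, the perturbation in (6.2) has $H^k$ norm tending to $r/\sqrt2$ and $Z$ norm $O(n^{6-k})$. It is odd, smooth and compactly supported.

**Proof of Theorem 3(a).** Suppose that all Schwartz data of $H^k$ norm less than $r$ give solutions bounded by $K$ in $H^k$. These solutions are then global. Take $U_0=\varepsilon\varphi$, with $\varepsilon$ so small that Lemma 6.1 applies and $\|U_0\|_{H^k}<r/2$. Lemma 6.2, with $r/2$ in place of $r$, shows that $J$ is bounded. This contradicts Lemma 6.1. ∎

**Proof of Theorem 3(b).** For small $\varepsilon$ and $K\in\mathbb N$, let
$$\mathcal C_K=\{U_0\in\mathcal O_\varepsilon:\ \sup_t\|U(t)\|_{H^s}\le K\}.$$
At each time, the solution depends continuously on the data in $L^2$, by the energy estimate for differences. The $H^s$ norm is lower semicontinuous under $L^2$ convergence. Hence $\mathcal C_K$ is relatively closed in $\mathcal O_\varepsilon$.

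If $\mathcal C_K$ contained a ball of $X_{\rm odd}$ of radius $r$, then Lemma 6.2 with $k=s$ would apply at its centre, contradicting Lemma 6.1. So each $\mathcal C_K$ is nowhere dense. By Baire's theorem, $\sup_t\|U(t)\|_{H^s}=\infty$ for a dense $G_\delta$ set of data in $\mathcal O_\varepsilon$. Since $\varepsilon$ can be arbitrarily small, this proves (b). ∎
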